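\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\title[Boundary traces for the Lane--Emden equation]{Boundary traces of positive solutions of the\\ Lane--Emden equation in Lipschitz domains}
\author{Claude}
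\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider all positive solutions of $-\Delta u=u^p$ in a bounded Lipschitz domain, for every Sobolev subcritical $p$. We prove that $-\Delta-u^{p-1}$ satisfies a Hardy inequality unless $u$ solves the Dirichlet problem. The Martin measure of $u$ for this operator is then a continuous boundary trace. Every positive measure of small mass is a trace, with no capacity condition, and the trace determines the solution up to a bounded factor. Up to and slightly beyond the boundary-critical exponent, the trace is a homeomorphism between small solutions and small measures. As consequences we characterize the singular sets of very weak solutions and obtain a two-sided formula for every isolated boundary singularity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. This paper concerns the nonnegative classical solutions of
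\begin{equation}\label{eq:LE}
 -\Delta u=u^p\quad\text{in }\Om,\qquad 1<p<p_S,
\end{equation}
where $p_S=(n+2)/(n-2)$ for $n\ge3$ and $p_S=\infty$ for $n=2$. Nothing is assumed at the boundary. The question is which boundary datum describes these solutions.

A basic instance is Maz'ya's Problem~50~\cite{Mazya}, in which $\Om$ is planar with a corner $O$ of angle $\theta$ and $u$ vanishes on $\partial\Om\setminus\{O\}$. Hu, Long, Tao, Wu, and Zou~\cite{HLTWZ} treat that problem through the Martin mass at $O$. For~\eqref{eq:LE} this datum stops working at $p_c=1+2\theta/\pi$: from that exponent on, every solution has mass zero, whether it is singular or not. They leave open the global realization of the supercritical singular profile and the description of all critical singular solutions~\cite[Remark~8.2]{HLTWZ}.

The obstruction is general. The classical trace of a solution is the Martin measure of its greatest harmonic minorant. In a smooth domain with $p\ge(n+1)/(n-1)$ it cannot charge sets of zero capacity, and it vanishes for many singular solutions. We use instead the Martin measure of $u$ as a solution of the linear equation $-\Delta u=Vu$ with $V=u^{p-1}$. We show that this gives a trace theory in the whole range $1<p<p_S$.

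\subsection{Notation}
Fix $x_*\in\Om$ and put
\[
 d(x)=\dist(x,\partial\Om),\qquad m=\frac2{p-1},\qquad \kappa=2m+2-n .
\]
The condition $p<p_S$ means $\kappa>0$. Let $\cS$ be the set of nonnegative $C^2(\Om)$ solutions of~\eqref{eq:LE}. With locally uniform convergence it is a compact metrizable space. Let $\cD\subset\cS$ consist of the positive solutions that vanish continuously on $\partial\Om$. For closed $F\subset\partial\Om$, let $\cS_F$ consist of the solutions that vanish continuously on $\partial\Om\setminus F$. The set $\cM$ of finite nonnegative measures on $\partial\Om$ carries the weak topology.

We write $G_V$ for the Green kernel of $L_V=-\Delta-V$ and $K_V$ for its Martin kernel, normalized by $K_V(x_*,y)=1$. Put
\[
 \G_V[f]=\int_\Om G_V(\cdot,z)f(z)\dd z,\qquad \K_V[\nu]=\int_{\partial\Om}K_V(\cdot,y)\dd\nu(y).
\]
The subscript is omitted when $V=0$.

\subsection{The trace}
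\begin{theorem}\label{thm:hardy}
There are $\eps,C>0$, depending only on $\Om$ and $p$, such that
\begin{equation}\label{eq:hardy}
 \int_\Om\big(|\nabla\xi|^2-u^{p-1}\xi^2\big)\ge\eps\int_\Om\frac{\xi^2}{d^2}-C\int_\Om\xi^2
 \qquad(u\in\cS,\ \xi\in H^1_0(\Om)).
\end{equation}
The set $\cD$ is compact. On each compact set $\cA\subset\cS\setminus\cD$, inequality~\eqref{eq:hardy} holds with $C=0$ and some $\eps=\eps(\cA)>0$.
\end{theorem}

\begin{theorem}\label{thm:trace}
Let $u\in\cS\setminus\cD$ and $V=u^{p-1}$. The Martin boundary of $L_V$ is $\partial\Om$, and there is a unique $\nu_u\in\cM$ with
\[
 u=\K_V[\nu_u].
\]
Its mass is $u(x_*)$, and the map $u\mapsto\nu_u$ is continuous on $\cS\setminus\cD$. For closed $F\subset\partial\Om$ one has $u\in\cS_F$ if and only if $\supp\nu_u\subset F$. At every atom of $\nu_u$ the solution tends to infinity nontangentially.
\end{theorem}

We call $\nu_u$ the \emph{trace} of $u$.

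\subsection{Existence}
\begin{theorem}\label{thm:exist}
For every probability measure $\pi$ on $\partial\Om$ there is a compact connected set $\cC_\pi\subset\cS$ which contains $0$, meets $\cD$, and satisfies $\nu_u=u(x_*)\pi$ for $u\in\cC_\pi\setminus\cD$. Consequently every $\nu\in\cM$ with
\[
 \nu(\partial\Om)<t_0:=\min_{U\in\cD}U(x_*)
\]
is the trace of a solution, and $t_0>0$.
\end{theorem}

The theorem fails at $p=p_S$. In a ball, the Kelvin transform and the half-space theorem of Gidas--Spruck~\cite{GS} then exclude every positive solution vanishing off one boundary point.

\subsection{Comparison and uniqueness}
\begin{theorem}\label{thm:compare}
Let $\cA\subset\cS\setminus\cD$ be compact and $M\ge1$. There is $C$ such that, for $u_1,u_2\in\cA$,
\[
 M^{-1}\nu_{u_2}\le\nu_{u_1}\le M\nu_{u_2}\quad\Longrightarrow\quad C^{-1}u_2\le u_1\le Cu_2\ \text{ in }\Om .
\]
In particular two solutions with the same trace are comparable.
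\end{theorem}

A \emph{tangent domain along $F$} is a limit of domains $(\Om-y_j)/r_j$ with $y_j\in F$ and $r_j\downarrow0$.

\begin{theorem}\label{thm:unique}
Let $F\subset\partial\Om$ be closed and nonempty. Suppose that $-\Delta U=U^p$ has no positive solution in any tangent domain along $F$.
\begin{enumerate}
\item There are $\eta,t_1>0$ such that, for the equation with any exponent in $(p-\eta,p+\eta)$, the trace is a homeomorphism
\[
 \{u\in\cS_F:u(x_*)\le t_1\}\longrightarrow\{\nu\in\cM:\supp\nu\subset F,\ \nu(F)\le t_1\}.
\]
\item At the exponent $p$, for each compact $\cA\subset\cS_F\setminus\cD$ there is a finite set $Z\subset\Om$ such that $u\in\cA$ is determined by $\nu_u$ and $u|_Z$.
\end{enumerate}
\end{theorem}

By the nonexistence theorem in cones~\cite{BE}, the hypothesis holds for $F=\partial\Om$ when $\Om$ is $C^1$ and $p\le(n+1)/(n-1)$. It holds for $F=\{O\}$ at a planar corner when $p\le p_c$. The critical exponent is included in both cases. For larger $p$ we prove only Theorem~\ref{thm:compare}, and exact uniqueness of small solutions remains open.

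\subsection{Regularity and sharp asymptotics}
The classical trace $\mu_u$ is defined by the Riesz decomposition $u=\K[\mu_u]+\G[u^p]$. A positive $u\in\cS$ with $\mu_u=0$ is a \emph{very weak solution} of the Dirichlet problem. Its \emph{singular set} consists of the boundary points near which it is unbounded. Call $\sigma\in\cM$ \emph{admissible} if $\G[\K[\sigma]^p](x_*)<\infty$, and call a Borel set \emph{polar} if it is null for every admissible measure. For $y\in\partial\Om$ and $r\ge0$ put
\[
 I_y(r)=1+\int_{\Om\setminus B(y,r)}G(x_*,z)K(z,y)^p\dd z .
\]
Thus $\{y\}$ is polar exactly when $I_y(0)=\infty$.

\begin{theorem}\label{thm:classical}
Let $u\in\cS\setminus\cD$. Then $\mu_u\le\nu_u$, and there is a polar set $E$ such that $\mu_u$ and $\nu_u|_{\partial\Om\setminus E}$ are mutually absolutely continuous. Hence $\mu_u=0$ if and only if $\nu_u$ is carried by a polar set.
\end{theorem}

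\begin{corollary}\label{cor:singular}
A nonempty closed set $F\subset\partial\Om$ is the singular set of a very weak solution if and only if $\{y\in F:I_y(0)=\infty\}$ is dense in $F$. In particular, all very weak solutions are bounded if and only if $I_y(0)<\infty$ for every $y\in\partial\Om$.
\end{corollary}

\begin{theorem}\label{thm:point}
Let $y\in\partial\Om$. Every positive $u\in\cS_{\{y\}}\setminus\cD$ satisfies
\begin{equation}\label{eq:point}
 u(x)\asymp K(x,y)\,I_y(|x-y|)^{-1/(p-1)}\qquad(x\in\Om),
\end{equation}
with constants depending on $u$.
\end{theorem}

At a planar corner, \eqref{eq:point} gives the three singular orders in~\cite[Theorem~1.10]{HLTWZ}. Theorem~\ref{thm:exist} with $\pi=\delta_O$ realizes the singular alternative on every corner domain for every $p>1$. Theorem~\ref{thm:unique} shows that for $1<p<p_c+\eta$ the solutions of Maz'ya's problem with small $u(x_*)$ form exactly one arc, parametrized by $u(x_*)$.

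\subsection{Related results}
In smooth domains the classical trace problem was solved by Bidaut-V\'eron and Vivier~\cite{BVV} for $p<(n+1)/(n-1)$. Capacity conditions for larger $p$ are given in~\cite{BHNV}, and isolated singularities at smooth points are classified in~\cite{BPV}. Very weak solutions are bounded below $(n+1)/(n-1)$~\cite{QS}. McKenna and Reichel~\cite{MR} introduced critical exponents for Lipschitz domains, and~\cite{HMR} gives unbounded solutions slightly above the critical exponent of a conical vertex. Corollary~\ref{cor:singular} gives the exact criterion in every Lipschitz domain.

The closest existence results use gluing in smooth domains. Del Pino, Musso, and Pacard~\cite{DMP} prescribed singularities for $p$ at or slightly above a boundary-critical exponent. For isolated singularities, Ao, Katayama, and Wei~\cite{AKW} extended this to all larger $p<p_S$ outside a locally finite set. Song and Zou~\cite{SZ} covered every such $p$, for finitely many points. These point singularities correspond to finitely supported traces, whereas Theorem~\ref{thm:exist} allows arbitrary measures.

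Studying a solution through its own Schr\"odinger operator is an idea from the absorption equation $\Delta u=u^p$; see Dynkin--Kuznetsov~\cite{DK}, Marcus~\cite{Ma12}, and Ancona--Marcus~\cite{AM}. For that sign coercivity is automatic. For the source sign it is the content of Theorem~\ref{thm:hardy}. Our linear tools are Ancona's theory~\cite{An} and an estimate of Frazier and Verbitsky~\cite{FV}. The kernel bounds~\eqref{eq:kernels} appear, for $n\ge3$, in Marcus~\cite{Ma19}; we include their short derivation because we need uniform constants. We also use the translation multiplier of Esteban--Lions~\cite{EL} and the doubling method of Pol\'a\v cik--Quittner--Souplet~\cite{PQS}.

\subsection{Organization and conventions}
Section~\ref{sec:linear} collects the linear estimates. Section~\ref{sec:hardy} proves the Hardy inequality, and Section~\ref{sec:range} constructs the trace and the solutions. Sections~\ref{sec:compare} and~\ref{sec:unique} treat comparison and uniqueness. Section~\ref{sec:singular} proves the results on singularities.

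The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. We write $B_x=B(x,d(x)/2)$. When another domain is under discussion, $d$ is the distance to its boundary and integrals are taken over that domain.

\section{Geometry and linear estimates}\label{sec:linear}
\subsection{The domain and the solutions}
Fix a Lipschitz constant $\ell$ for the boundary charts of $\Om$. An \emph{epigraph} is a rigid image of $\{x_n>\psi(x')\}$, where $\psi$ is $\ell$-Lipschitz on $\R^{n-1}$. If $r_j\to0$ and $d(x_j)=O(r_j)$, a subsequence of $(\Om-x_j)/r_j$ converges to an epigraph. Hardy's inequality $\int|\nabla\xi|^2\ge c_H\int\xi^2d^{-2}$ holds with one constant $c_H>0$ in $\Om$ and in all epigraphs.

By~\cite[Theorem~2.3]{PQS}, every nonnegative solution in a proper subdomain of $\R^n$ satisfies the first of the bounds
\begin{equation}\label{eq:universal}
 u\le Cd^{-m},\qquad |\nabla u|\le Cu/d .
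\end{equation}
The second follows from Harnack's inequality, since $u^{p-1}\le Cd^{-2}$. The blow-up proof in~\cite{PQS} allows $p$ to vary, so $C$ is locally bounded for $p\in(1,p_S)$. In particular $\cS$ is compact. For a positive solution and a compactly supported Lipschitz function $\phi$ we have the ground-state identity
\begin{equation}\label{eq:ground}
 \int\big(|\nabla(u\phi)|^2-u^{p-1}(u\phi)^2\big)=\int u^2|\nabla\phi|^2 .
\end{equation}

\subsection{Coercive potentials}
Let $\cV(A,\eps)$ be the set of measurable $V$ such that $0\le V\le Ad^{-2}$ and
\[
 Q_V[\xi]:=\int_\Om\big(|\nabla\xi|^2-V\xi^2\big)\ge\eps\int_\Om\xi^2d^{-2}\qquad(\xi\in H^1_0(\Om)).
\]
This set is convex, and it contains $V'$ whenever $0\le V'\le V\in\cV(A,\eps)$. The form $Q_V$ is equivalent to the Dirichlet energy. In this section $V\in\cV(A,\eps)$, and constants depend only on $\Om,x_*,A,\eps$.

Fix a smooth exhaustion $\Om_k\Subset\Om$, and let $\omega_k^V$ be the $L_V$-harmonic measure of $\Om_k$ at $x_*$. Let $f\in H^1_0(\Om)$ be locally Lipschitz. The solution of $L_Vh=0$ in $\Om_k$ with boundary values $f$, extended by $f$, is the $Q_V$-orthogonal projection of $f$ onto $H^1_0(\Om_k)^\perp$. It therefore tends to zero in $H^1_0$ and locally uniformly. This gives
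\begin{equation}\label{eq:zero}
 \int f\dd\omega_k^V\longrightarrow0 .
\end{equation}
It also gives a \emph{maximum principle}: a locally Lipschitz subsolution of $L_V$ lying below such an $f$ is nonpositive.

For $a\in\Om$ define functions in $H^1_0(\Om)$ by
\[
 v_a=d(a)^{-2}\G_V[\one_{B_a}],\qquad g=g_V=v_{x_*}.
\]
Testing the equation gives $\int v_a^2d^{-2}\le Cd(a)^{n-2}$. Interior estimates, Harnack's inequality, and the maximum principle then yield
\begin{equation}\label{eq:va}
 v_a\asymp1\ \text{on }B_a,\qquad |\nabla\log v_a|\le C/d,\qquad v_a\le Cg/g(a),
\end{equation}
and $v_a\asymp d(a)^{n-2}G_V(\cdot,a)$ outside $B(a,d(a)/4)$. The function $g$ need not be bounded.

The operator $L_V$ is weakly coercive in Ancona's sense. We use the following results of~\cite{An}; see also~\cite{KL}.

\begin{theorem}[Ancona]\label{thm:ancona}
The Martin boundary of $L_V$ is $\partial\Om$. The quotient $K_V(x,z)=G_V(x,z)/G_V(x_*,z)$ tends to $K_V(x,y)$ as $z\to y\in\partial\Om$, and $\K_V$ is a bijection from $\cM$ onto the nonnegative solutions of $L_Vh=0$. Moreover there are $M_0,r_0,C$ with the following property. If $y\in\partial\Om$, $r<r_0$, and $h\ge0$ solves $L_Vh=0$ in $\Om\cap B(y,M_0r)$ with $h/g$ bounded there, then
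\begin{equation}\label{eq:BHP}
 \sup_{\Om\cap B(y,r)}h/g\le C\inf_{\Om\cap B(y,r)}h/g .
\end{equation}
\end{theorem}

For $x\in\overline\Om$ and $0<r\le8\diam\Om$ with $r\ge d(x)/2$, choose $a_r(x)\in\Om\cap B(x,r)$ with $d(a_r(x))\asymp r$, and put
\[
 \Theta(x,r)=r^{n-2}g(a_r(x))^2 .
\]
By Harnack chains, $\Theta$ changes by a bounded factor if $r$ does, or if $x$ moves by $O(r)$.

\begin{lemma}\label{lem:kernels}
For $x\in\Om$, $z\in\Om\setminus B_x$, and $y\in\partial\Om$,
\begin{equation}\label{eq:kernels}
 G_V(x,z)\asymp\frac{g(x)g(z)}{\Theta(x,|x-z|)},\qquad K_V(x,y)\asymp\frac{g(x)}{\Theta(y,|x-y|)} .
\end{equation}
For $0\le\alpha\le\sqrt\eps$, and whenever $\Theta(x,r)$ is defined,
\begin{equation}\label{eq:shell}
 \int_{\Om\cap B(x,r)}g^2d^{-2-\alpha}\le Cr^{-\alpha}\Theta(x,r),\qquad \Theta(x,r)\le C\Theta(x,R)\quad(r\le R).
\end{equation}
There is $\beta>0$ such that, for $x,z\in\Om$ and $y\in\partial\Om$,
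\begin{equation}\label{eq:holder}
 \left|\frac{K_V(x,z)}{K_V(x,y)}-1\right|\le C\left(\frac{|z-y|}{d(x)}\right)^\beta\qquad\text{if }|z-y|\le c\,d(x).
\end{equation}
If $V_j\to V$ almost everywhere within $\cV(A,\eps)$, then $K_{V_j}\to K_V$ locally uniformly on $\Om\times\partial\Om$.
\end{lemma}
\begin{proof}
Put $r=|x-z|$ and fix a small $c$. Let $x'=x$ if $d(x)\ge cr$, and $x'=a_{cr}(x)$ otherwise. Define $z'$ in the same way. By~\eqref{eq:BHP} in each variable, $G_V(x,z)/(g(x)g(z))$ is comparable to its value at $(x',z')$. Harnack chains give $G_V(x',z')\asymp r^{2-n}$ and $g(x')\asymp g(z')\asymp g(a_r(x))$. This proves the first estimate in~\eqref{eq:kernels}, and $z\to y$ gives the second. In particular
\begin{equation}\label{eq:vg}
 v_a\asymp g/g(a)\quad\text{in }\Om\cap B(x,r),\qquad a=a_r(x).
\end{equation}

With $\zeta=(d+s)^{-\alpha/2}$, $s>0$, we have
\[
 \eps\int v_a^2\zeta^2d^{-2}\le Q_V[v_a\zeta]=d(a)^{-2}\int_{B_a}v_a\zeta^2+\int v_a^2|\nabla\zeta|^2 .
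\]
Since $|\nabla\zeta|\le\alpha\zeta/(2d)$, the last term can be absorbed. Letting $s\downarrow0$ gives $\int v_a^2d^{-2-\alpha}\le Cr^{n-2-\alpha}$. With~\eqref{eq:vg} this is the first part of~\eqref{eq:shell}. The second part follows because $\Theta(x,r)\asymp\int_{B_a}g^2d^{-2}$.

For~\eqref{eq:holder}, apply~\eqref{eq:BHP} to $h-(\inf h/g)g$ and $(\sup h/g)g-h$ on geometrically shrinking balls about $y$. The oscillation of $h/g$ decreases by a fixed factor at each step. Take $h=G_V(x,\cdot)$ and $h=G_V(x_*,\cdot)$, and divide.

Finally, uniform coercivity gives $\G_{V_j}[f]\rightharpoonup\G_V[f]$ in $H^1_0$ for $f\in C_c^\infty(\Om)$. Interior estimates give $G_{V_j}\to G_V$ locally uniformly off the diagonal. The uniform estimate~\eqref{eq:holder} extends the convergence of the quotients to the boundary.
\end{proof}

\begin{lemma}\label{lem:exhaust}
If $h=\K_V[\nu]$, then $h\,\omega_k^V\to\nu$ weakly on $\overline\Om$. If moreover $\mu\in\cM$ and $\K[\mu]\le h$, then $\mu\le\nu$.
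\end{lemma}
\begin{proof}
The measure $K_V(\cdot,y)\omega_k^V$ has mass one. Outside any neighborhood of $y$ we have $K_V(\cdot,y)\le Cg$ by~\eqref{eq:kernels}. Hence this measure tends to $\delta_y$, by~\eqref{eq:zero}. Integration in $y$ gives the first assertion. Nonnegative solutions of $L_V$ are superharmonic, so $\omega_k^0\le\omega_k^V$. Let $k\to\infty$ in $\K[\mu]\omega_k^0\le h\,\omega_k^V$ to get the second.
\end{proof}

\section{The Hardy inequality}\label{sec:hardy}
A failure of~\eqref{eq:hardy} will produce a solution in an epigraph with finite weighted energy. We first show that no such solution exists.

\subsection{Solutions with zero boundary values}
\begin{lemma}\label{lem:liouville}
A bounded nonnegative solution $U$ in an epigraph $D$ which vanishes continuously on $\partial D$ is zero.
\end{lemma}
\begin{proof}
Take $D=\{x_n>\psi(x')\}$ with $0\in\partial D$, and let $\mathbf n$ be the inner normal. Its last component satisfies $\mathbf n_n\ge c>0$. We use the Rellich--Ne\v cas identity~\cite[Chapter~5]{Ne}: if $v\in H^1_0(D)$ has bounded support and $\Delta v\in L^2$, then $\partial_{\mathbf n}v\in L^2(\partial D)$ and
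\[
 \frac12\int_{\partial D}(\partial_{\mathbf n}v)^2\,\mathbf n_n=-\int_D\Delta v\,\partial_nv .
\]
Take $v=\chi U$, where $\chi$ is a standard cutoff between $B(0,R)$ and $B(0,2R)$. The nonlinear term is handled by $\int\chi^2U^p\partial_nU=-\frac2{p+1}\int\chi\,\partial_n\chi\,U^{p+1}$. We obtain
\begin{equation}\label{eq:rellich}
 b(R):=\int_{\partial D\cap B(0,R)}(\partial_{\mathbf n}U)^2
 \le\frac CR\int_{B(0,2R)}\Big(|\nabla U|^2+U^{p+1}+\frac{U^2}{R^2}\Big)
 \le\frac CR\int_{B(0,2R)}\frac{U^2}{d^2},
\end{equation}
using~\eqref{eq:universal} in the last step. Since $U$ is bounded, the middle expression and Caccioppoli's inequality give $b(R)=O(R^n)$ as $R\to\infty$.

Next we bound $U$ by its normal derivative. Extend $U$ by zero, fix $x\in D$, and put $r=d(x)$. Let $W$ be the Green potential in the ball $B(x,4r)$ of the nonnegative measure $\partial_{\mathbf n}U\dd S$. Then $U+W$ is nonnegative and superharmonic in that ball. It is at least $cU(x)$ on $B_x$, and hence at least $c'U(x)$ on $B(x,2r)$. Evaluate it at a point of $B(x,2r)$ whose distance from $D$ is at least $cr$. This gives $U(x)\le Cr^{2-n}\int_{\partial D\cap B(x,4r)}\partial_{\mathbf n}U$, and so
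\begin{equation}\label{eq:flux}
 \frac{U(x)^2}{d(x)^2}\le Cd(x)^{1-n}\int_{\partial D\cap B(x,4d(x))}(\partial_{\mathbf n}U)^2 .
\end{equation}

Let $0<\eta<1/4$ and split the last integral in~\eqref{eq:rellich} at $d=\eta R$. By~\eqref{eq:flux} and Fubini's theorem, the part with $d<\eta R$ is at most $C\eta R\,b(3R)$. By~\eqref{eq:universal}, the other part is at most $C_\eta R^{-\kappa}$. For a small fixed $\eta$ we get
\[
 b(R)\le3^{-n-1}b(3R)+CR^{-1-\kappa}.
\]
Iteration and $b(R)=O(R^n)$ give $b(R)\le CR^{-1-\kappa}$. Since $b$ is nondecreasing, it vanishes. Now~\eqref{eq:flux} gives $U=0$.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $D$ be $\Om$ or an epigraph, and let $F\subset\partial D$ be closed, possibly empty. Let $U\ge0$ be a solution in $D$ with $\limsup U\le T$ at every point of $\partial D\setminus F$. Then
\[
 U\le C\big(1+T+\dist(\cdot,F)^{-m}\big),
\]
where $C=C(\Om,p)$ is locally bounded in $p$. In particular Lemma~\ref{lem:liouville} holds without the boundedness assumption.
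\end{lemma}
\begin{proof}
Otherwise there are such solutions $U_j$, with exponents $p_j\to p$, that violate the estimate with $C=j$. Apply the doubling lemma~\cite[Lemma~5.1]{PQS} to $U_j^{1/m_j}$, extended by $1$ to $\partial D_j\setminus F_j$. We obtain $z_j\in D_j$ and $k_j\to\infty$ such that, with $r_j=U_j(z_j)^{-1/m_j}$,
\[
 U_j(z_j)\ge j(1+T_j),\qquad \dist(z_j,F_j)>2k_jr_j,\qquad U_j\le2^{m_j}U_j(z_j)\ \text{ in }D_j\cap B(z_j,k_jr_j).
\]
Here $r_j\to0$, and $d(z_j)\le Cr_j$ by~\eqref{eq:universal}. The solutions $r_j^{m_j}U_j(z_j+r_j\,\cdot)$ equal one at the origin and are uniformly bounded in $B(0,k_j)$. The exterior cone barrier bounds them locally by $1/j+Cd^\sigma$ for a fixed $\sigma>0$. A subsequence converges to a bounded nonzero solution in an epigraph with zero boundary values. This contradicts Lemma~\ref{lem:liouville}.
\end{proof}

Fix $0<\delta<\min\{1,\kappa\}$ with $\delta^2\le c_H/2$.

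\begin{lemma}\label{lem:remove}
Let $U>0$ be a solution in $D$, where $D$ is $\Om$ or an epigraph. If $U^2d^{\delta-2}$ is integrable near $y\in\partial D$, then $U$ vanishes continuously on $\partial D$ near $y$.
\end{lemma}
\begin{proof}
Harnack's inequality gives $(d^mU)(x)^2\le Cd(x)^{\kappa-\delta}\int_{B_x}U^2d^{\delta-2}$. Hence $U^{p-1}\le\frac12c_Hd^{-2}$ in a small ball about $y$. Let $0\le\chi\le1$ be a cutoff supported in that ball, and put $\zeta=\chi\min\{1,(d/s)^{\delta/2}\}$. Then $\int U^2\zeta^2d^{-2}<\infty$. Apply~\eqref{eq:ground} to $\zeta\min\{1,(d/t-1)_+\}$ and let $t\downarrow0$. With Hardy's inequality this yields
\[
 \frac{c_H}2\int U^2\zeta^2d^{-2}\le\int U^2|\nabla\zeta|^2\le2\int U^2|\nabla\chi|^2+\frac{\delta^2}2\int U^2\zeta^2d^{-2}.
\]
Absorb the last term and let $s\downarrow0$. Then $\chi U/d\in L^2$, so $\chi U\in H^1_0(D)$ by~\eqref{eq:universal}. Since $p<p_S$, the Sobolev embedding gives $U^{p-1}\in L^q$ near $y$ for some $q>n/2$. The De Giorgi--Nash--Moser boundary estimate completes the proof.
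\end{proof}

\subsection{Selection of the blow-up points}
\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
We first prove~\eqref{eq:hardy} with $C=0$ for tests supported in a fixed layer $\{d<\rho\}$. If this fails for all $\eps,\rho$, there are positive $u_j\in\cS$ and $\xi_j=u_j\phi_j\in C_c^\infty(\Om\cap\{d<1/j\})$ such that, by~\eqref{eq:ground},
\[
 \int\xi_j^2d^{-2}=1,\qquad \int u_j^2|\nabla\phi_j|^2\le1/j .
\]
Hardy's inequality gives $\int u_j^{p-1}\xi_j^2\ge c_H-1/j$. Since $d^2u_j^{p-1}$ is bounded, a fixed portion of the measure $\xi_j^2d^{-2}\dd x$ lies in $\{d^2u_j^{p-1}\ge c_H/2\}$. By Harnack's inequality and Fubini's theorem there is $c>0$ such that
\begin{equation}\label{eq:mass}
 \int_{\{d^mu_j\ge c\}}M_j(x)\dd x\ge c,\qquad M_j(x):=d(x)^{-n}\int_{B_x}\xi_j^2d^{-2}.
\end{equation}

Consider the kernel
\[
 k(x,z)=d(x)^{-n}\left(\frac{d(z)}{d(x)}\right)^\delta\left(1+\frac{|x-z|}{d(x)}\right)^{-n-1}.
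\]
We claim that $\int_\Om k(x,z)\dd x\le C$. A layer $s/2<d(x)\le s$ contributes at most $C(d(z)/s)^\delta$. If $s<d(z)/2$, then $|x-z|\ge d(z)/2$ on the layer, and the contribution is at most $C(s/d(z))^{1-\delta}$. Summation over dyadic $s$ proves the claim. Therefore
\[
 E_j(x)=\int_\Om k(x,z)\big(\xi_j^2d^{-2}+j\,u_j^2|\nabla\phi_j|^2\big)(z)\dd z
\]
satisfies $\int_\Om E_j\le C$. Comparison with~\eqref{eq:mass} gives points $x_j$ with
\[
 d(x_j)^mu_j(x_j)\ge c,\qquad M_j(x_j)>0,\qquad E_j(x_j)\le CM_j(x_j).
\]
In particular $r_j=d(x_j)\le2/j$. Put $U_j(z)=r_j^mu_j(x_j+r_jz)$, and let $\Phi_j$ be a constant multiple of $\phi_j(x_j+r_jz)$. With a suitable choice of the constant,
\[
 \int_{B(0,1/2)}\frac{U_j^2\Phi_j^2}{d^2}=1,\qquad
 \int\frac{d^\delta\,U_j^2}{(1+|z|)^{n+1}}\left(\frac{\Phi_j^2}{d^2}+j|\nabla\Phi_j|^2\right)\dd z\le C
\]
in the rescaled domains. Along a subsequence these domains converge to an epigraph $D$, and $U_j$ converges locally to a positive solution $U$ in $D$. The functions $\Phi_j$ converge in $H^1_{\rm loc}(D)$ to a constant, which is nonzero by the normalization. By Fatou's lemma $U^2d^{\delta-2}$ is integrable on bounded subsets of $D$. Lemmas~\ref{lem:remove} and~\ref{lem:bound} give $U=0$, a contradiction.

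Choose Lipschitz functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $\{d<\rho\}$ and equals one near $\partial\Om$. For $V=u^{p-1}$,
\[
 Q_V[\xi]=Q_V[\chi_1\xi]+Q_V[\chi_2\xi]-\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)\xi^2 .
\]
The second term is nonnegative by~\eqref{eq:ground}. This proves~\eqref{eq:hardy}.

Now suppose that $u_j\to u$ in $\cS$, $V_j=u_j^{p-1}$, and $Q_{V_j}[\xi_j]\to0$ for tests with $\int\xi_j^2d^{-2}=1$. We show that $u\in\cD$. The $\xi_j$ are bounded in $H^1_0$, and~\eqref{eq:hardy} shows that a weak limit $\xi$ is nonzero. By Hardy's inequality $u_j\not\equiv0$ for large $j$. A subsequence of $u_j/u_j(x_*)$ converges locally to a positive solution $h$ of $-\Delta h=u^{p-1}h$. By~\eqref{eq:ground}, $\xi/h$ is constant, so $h\in H^1_0$. Such a function cannot be harmonic. Thus $u>0$ and $u=u(x_*)h\in H^1_0$, and Lemma~\ref{lem:remove} gives $u\in\cD$.

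This proves the last assertion of the theorem. It also shows that $\cD$ is closed, because each $u\in\cD$ lies in $H^1_0$ and annihilates its own form.
\end{proof}

\section{The trace and its range}\label{sec:range}
\subsection{Construction of the trace}
\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By Theorem~\ref{thm:hardy} and~\eqref{eq:universal}, the potentials of all solutions near $u$ lie in one class $\cV(A,\eps)$. Theorem~\ref{thm:ancona} gives $\nu_u$, and its mass is $u(x_*)$. If $u_j\to u$, the last assertion of Lemma~\ref{lem:kernels} shows that every weak limit point $\nu$ of $\nu_{u_j}$ satisfies $u=\K_V[\nu]$. Hence $\nu_{u_j}\to\nu_u$.

If $y\notin\supp\nu_u$, then $u\le Cg$ near $y$ by~\eqref{eq:kernels}. Since $g/d\in L^2$, Lemma~\ref{lem:remove} shows that $u$ vanishes continuously near $y$. Conversely, let $u\in\cS_F$ and let $\chi\ge0$ be smooth with support disjoint from $F$. Caccioppoli's inequality gives $\chi u\in H^1_0$. By~\eqref{eq:zero} and Lemma~\ref{lem:exhaust}, $\int\chi\dd\nu_u=0$.

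Finally, \eqref{eq:shell} on the whole domain and Harnack's inequality give $g^2\le Cd^{2-n+\alpha}$ for some $\alpha>0$. In a nontangential cone at $y$ we thus have $K_V(\cdot,y)\asymp d^{2-n}/g\ge cd^{-(n-2+\alpha)/2}$. This proves the assertion about atoms.
\end{proof}

\subsection{Solutions with a prescribed trace}
\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\omega$ be harmonic measure at $x_*$, so that $\K[\omega]=1$. Assume first that $\pi\le T\omega$ for some $T$. Put $\sigma=1/(2n(p-1))$. Let $X$ be the Banach space of $v\in C(\Om)$ such that $d^\sigma v\to0$ at $\partial\Om$, with norm $\sup d^\sigma|v|$. The potential $V_v=v_+^{p-1}$ is $O(d^{-1/(2n)})$ and depends continuously on $v$ in $L^n(\Om)$. Hence the first Dirichlet eigenvalue $\lambda_1(v)$ of $L_{V_v}$ is continuous on $X$. On the open set $\mathcal O=\{\lambda_1>0\}$ define
\[
 \Phi(v)=\K_{V_v}[\pi].
\]

On $\mathcal O_R=\{\|v\|\le R,\ \lambda_1(v)\ge1/R\}$ the potentials $V=V_v$ lie in one class $\cV(A,\eps)$ and are bounded in $L^n$. The function $h=1+\G_V[V]\ge1$ solves $L_Vh=0$. By the De Giorgi--Nash--Moser estimates it is bounded by $C_R$ and takes the boundary value one continuously. By Lemma~\ref{lem:exhaust} its representing measure dominates $\omega$. Consequently
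\begin{equation}\label{eq:Phi}
 0<\Phi(v)\le Th .
\end{equation}
For uniformly bounded functions, convergence in $X$ is the same as locally uniform convergence. Interior estimates and Lemma~\ref{lem:kernels} therefore show that $\Phi$ is compact and continuous on each $\mathcal O_R$.

A solution $(t,v)\in[0,\infty)\times\mathcal O$ of $v=t\Phi(v)$ is an element of $\cS\setminus\cD$ with trace $t\pi$, and $t=v(x_*)\le C$. By~\eqref{eq:Phi} its upper boundary limits are at most $CT$. Lemma~\ref{lem:bound} shows that all such $v$ are uniformly bounded.

Let $\cC$ be the component of the solution set containing $(0,0)$. It is not compact. Otherwise it would have a neighborhood in $[0,\infty)\times X$, bounded and with closure in some $[0,\infty)\times\mathcal O_R$, with no solution on its relative boundary. The Leray--Schauder degree on the slices would be one at $t=0$ and zero for large $t$.

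Identify $(t,v)$ with $v$, and let $\cC_\pi$ be the closure of $\cC$ in $\cS$. This is a compact connected set of uniformly bounded functions. A member $v$ of $\cC_\pi\setminus\cD$ lies in $\mathcal O$ by Theorem~\ref{thm:hardy}. It has trace $v(x_*)\pi$ by Theorem~\ref{thm:trace}, so it belongs to $\cC$. Since $\cC$ is not compact, $\cC_\pi$ meets $\cD$.

A general $\pi$ is a weak limit of probability measures $\pi_j\le T_j\omega$, because $\omega$ has full support. Let $\cC_\pi$ be a Hausdorff limit of a subsequence of $\cC_{\pi_j}$ in $\cS$. It is connected, contains $0$, and meets the compact set $\cD$. Continuity of the trace gives $\nu_u=u(x_*)\pi$ on $\cC_\pi\setminus\cD$. Compactness of $\cD$ gives $t_0>0$. By connectedness, $u(x_*)$ takes every value in $[0,t_0)$ on $\cC_\pi\setminus\cD$.
\end{proof}

\section{Solutions with comparable traces}\label{sec:compare}
The proof uses a feedback. Where the Green function of one solution is much larger than that of the other, the first solution is essentially the smaller one. Its potential is then smaller too, and this prevents further growth of the ratio.

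\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Use the subscript $i$ for the objects attached to $V_i=u_i^{p-1}\in\cV(A,\eps)$, and put $w=g_1/g_2$. We show that $\nu_1\le M\nu_2$ implies $w\le C$. By symmetry we then have $g_1\asymp g_2$. By~\eqref{eq:kernels} this gives $K_1\asymp K_2$, and the theorem follows. All constants depend only on $\Om,x_*,p,A,\eps,M$.

\emph{Contributions of the dyadic scales.}
Fix $x\in\Om$. For $j\ge0$ with $r_j=2^jd(x)\le\diam\Om$, put $a_j=a_{r_j}(x)$ and $S_j=\{y\in\partial\Om:r_j\le|x-y|<2r_j\}$. Then
\[
 u_i(x)=\sum_jt_{ij},\qquad t_{ij}:=\int_{S_j}K_i(x,y)\dd\nu_i(y)\asymp\frac{g_i(x)\nu_i(S_j)}{r_j^{n-2}g_i(a_j)^2}.
\]
It follows that
\begin{equation}\label{eq:good}
 t_{1j}\le C\,\frac{w(x)}{w(a_j)^2}\,t_{2j}.
\end{equation}
The kernel estimate at the point $a_j$ gives $\nu_i(S_j)\le Cr_j^{n-2}g_i(a_j)u_i(a_j)$. Using~\eqref{eq:universal} and $\nu_1\le M\nu_2$, we obtain $\nu_1(S_j)\le Cr_j^{n-2-m}\min_ig_i(a_j)$. The second part of~\eqref{eq:shell} gives $g_1(x)\le C2^{j(n-2)/2}g_1(a_j)$. Hence
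\begin{equation}\label{eq:bad}
 d(x)^mt_{1j}\le C2^{-j\kappa/2}\min\{1,1/w(a_j)\}.
\end{equation}
A Harnack chain of length $O(1+j)$ joins $x$ to $a_j$. Thus, for some $N$,
\begin{equation}\label{eq:chain}
 w(x)\le C2^{Nj}w(a_j).
\end{equation}
By~\eqref{eq:bad} and~\eqref{eq:chain}, $d^mu_1$ is uniformly small where $w$ is large. Put $\eps_0=\eps/2$. We can therefore choose $\Lambda_0$ so that
\begin{equation}\label{eq:small}
 V_1\le\tfrac12\eps_0d^{-2}\quad\text{and}\quad L_1g_1=0\qquad\text{on }\{w>\Lambda_0\}.
\end{equation}
The second property holds because $w\asymp1$ on $B_{x_*}$.

\emph{A preliminary bound.}
Mark with a tilde the objects attached to $\widetilde V=V_2+\eps_0d^{-2}$, which belongs to $\cV(A+\eps_0,\eps_0)$. The geometric mean $s=(g_2\widetilde g)^{1/2}$ satisfies $s\ge g_2$ and $-\Delta s\ge(V_2+\frac12\eps_0d^{-2})s$. By~\eqref{eq:small}, $(g_1-\Lambda_0s)_+$ is a subsolution of $L_1$. The maximum principle gives $g_1\le\Lambda_0s$. By Young's inequality, for every $\tau>0$ there is a least $\Lambda=\Lambda(\tau)\in[0,\infty)$ with
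\begin{equation}\label{eq:Lambda}
 g_1\le\Lambda g_2+\tau\widetilde g .
\end{equation}
We bound $\Lambda$ independently of $\tau$; letting $\tau\downarrow0$ then completes the proof. Suppose that $\Lambda$ exceeds a large constant, independent of $\tau$.

\emph{A barrier.}
Let $Y=\{a\in\Om:w(a)\le\Lambda^{2/3}\}$, which contains $x_*$. Let $v_a$ and $\widetilde v_a$ correspond to $V_2$ and $\widetilde V$. For a small fixed $\vartheta>0$ put
\[
 H_a=g_2(a)\,v_a^{1+\vartheta}\,\widetilde v_a^{-\vartheta},\qquad H=\sup_{a\in Y}H_a .
\]
Since $v_a\le\widetilde v_a$, \eqref{eq:va} gives $H\le C_0g_2$ and shows that $H$ is locally Lipschitz. Outside $\overline B_a$,
\[
 \frac{\Delta H_a}{H_a}=-V_2+\vartheta\eps_0d^{-2}+\vartheta(1+\vartheta)\big|\nabla\log(v_a/\widetilde v_a)\big|^2 .
\]
For $a\in Y$ the ball $\overline B_a$ misses $\{w>\Lambda/4\}$, by Harnack's inequality. On that open set $H$ is a supremum of subsolutions of $L_2+\vartheta\eps_0d^{-2}$, and hence a weak subsolution. Therefore $b=2g_2-H/C_0$ satisfies
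\begin{equation}\label{eq:barrier}
 g_2\le b\le2g_2,\qquad L_2b\ge c\,d^{-2}H\quad\text{on }\{w>\Lambda/4\}.
\end{equation}
Put $\gamma=\frac\kappa2\min\{1,p-1\}$. If $a=a_j$ for the point $x$, then $g_2(a)v_a(x)\asymp g_2(x)$ by~\eqref{eq:vg}. A Harnack chain gives $v_a(x)/\widetilde v_a(x)\ge c2^{-N'j}$ for some $N'>0$. Fix $\vartheta=\gamma/(2N')$. Then
\begin{equation}\label{eq:Hlower}
 H(x)\ge c\,2^{-\gamma j/2}g_2(x)\qquad\text{whenever }a_j\in Y .
\end{equation}

\emph{Improvement of $\Lambda$.}
Let $\Psi=\frac\Lambda4b+\tau\widetilde g$. On the open set $\{g_1>\Psi\}$ we have $w>\Lambda/4>\Lambda_0$. There~\eqref{eq:barrier} gives, in distributions,
\begin{equation}\label{eq:Psi}
 L_1\Psi\ge\frac\Lambda4\Big(c\,d^{-2}H+(V_2-V_1)b\Big)+\big(\eps_0d^{-2}-V_1\big)\tau\widetilde g .
\end{equation}
We check that the right side is nonnegative at each point $x$ of this set.

If $w(x)>2\Lambda$, then~\eqref{eq:Lambda} gives $\tau\widetilde g\ge\Lambda g_2\ge\frac\Lambda2b$ at $x$. By~\eqref{eq:small} the second term of~\eqref{eq:Psi} dominates $\frac\Lambda4V_1b$.

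Suppose $w(x)\le2\Lambda$. The second term is nonnegative by~\eqref{eq:small}, so consider the first. For indices with $a_j\notin Y$, \eqref{eq:good} gives $t_{1j}\le C\Lambda^{-1/3}t_{2j}\le t_{2j}$. If no $a_j$ lies in $Y$, then $V_1(x)\le V_2(x)$ and we are done. Otherwise let $j$ be the first index with $a_j\in Y$. Using~\eqref{eq:bad} from that index on, we find $d^mu_1\le d^mu_2+C2^{-j\kappa/2}$ at $x$. Since $d^mu_2$ is bounded,
\[
 d(x)^2(V_1-V_2)(x)\le C2^{-\gamma j}.
\]
By~\eqref{eq:chain}, $2^{Nj}\ge c\Lambda^{1/3}$, so $j$ is large. Now~\eqref{eq:Hlower} shows that the first term of~\eqref{eq:Psi} is nonnegative.

Thus $(g_1-\Psi)_+$ is a subsolution of $L_1$, and the maximum principle gives $g_1\le\Psi\le\frac\Lambda2g_2+\tau\widetilde g$. This contradicts the minimality of $\Lambda$.
\end{proof}

\section{Uniqueness at a prescribed trace}\label{sec:unique}
\subsection{Dependence of the Martin kernel on the potential}
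\begin{lemma}\label{lem:lipschitz}
There are $\alpha,C>0$, depending only on $\Om,x_*,A,\eps$, such that for $V_0,V_1\in\cV(A,\eps)$, $x\in\Om$, and $y\in\partial\Om$,
\[
 \left|\log\frac{K_{V_1}(x,y)}{K_{V_0}(x,y)}\right|\le Cd(x)^{-\alpha}\sup_\Om d^{2+\alpha}|V_1-V_0| .
\]
\end{lemma}
\begin{proof}
Fix $0<\alpha<\min\{\beta,\sqrt\eps\}$. Replacing $V_i$ by $V_i\one_{\Om_k}$ and using the last assertion of Lemma~\ref{lem:kernels}, we may assume that both potentials have compact support. Put $W=V_1-V_0$ and $V_s=V_0+sW$. The resolvent identity gives $\partial_sG_s(x,x')=\int G_s(x,z)W(z)G_s(z,x')\dd z$. Integrate the logarithmic derivative of $G_s(x,x')/G_s(x_*,x')$ and let $x'\to y$. We obtain
\[
 \log\frac{K_{V_1}(x,y)}{K_{V_0}(x,y)}=\int_0^1\!\!\int_\Om W\,(\Gamma_x-\Gamma_{x_*})\dd z\dd s,\qquad
 \Gamma_x(z)=\frac{G_s(x,z)K_s(z,y)}{K_s(x,y)} .
\]
Fix $s$. On $B_x$ we have $\int_{B_x}\Gamma_x\le Cd(x)^2v_x(x)\le Cd(x)^2$. Outside $B_x$, \eqref{eq:kernels} gives
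\[
 \Gamma_x(z)\asymp\frac{g(z)^2\,\Theta(y,|x-y|)}{\Theta(x,|x-z|)\,\Theta(y,|z-y|)}
 \le\frac{Cg(z)^2}{\Theta(x,|x-z|)}+\frac{Cg(z)^2}{\Theta(y,|z-y|)} .
\]
The inequality holds by~\eqref{eq:shell}, because one of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. Summing~\eqref{eq:shell} over dyadic shells about $x$ and about $y$ yields
\begin{equation}\label{eq:Gamma}
 \int_{\Om\setminus B(y,\rho)}\Gamma_x\,d^{-2-\alpha}\le C\big(d(x)^{-\alpha}+\rho^{-\alpha}\big).
\end{equation}
Applied to $x$ and $x_*$, this bounds the integral of $|\Gamma_x-\Gamma_{x_*}|d^{-2-\alpha}$ outside $B(y,cd(x))$ by $Cd(x)^{-\alpha}$. Inside that ball use $\Gamma_x/\Gamma_{x_*}=K_s(x,z)/K_s(x,y)$ and~\eqref{eq:holder}. By~\eqref{eq:Gamma} for $x_*$, the shell $\rho\le|z-y|<2\rho$ contributes at most $C(\rho/d(x))^\beta\rho^{-\alpha}$. These terms sum to at most $Cd(x)^{-\alpha}$.
\end{proof}

\subsection{The contraction}
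\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $u_0,u_1$ be solutions with exponent $q$, the same nonzero trace, and potentials $V_0,V_1\in\cV(A,\eps)$. Put $\phi=\log(u_1/u_0)$. By~\eqref{eq:universal}, $|\phi|\le C(1+|\log d|)$, so $\|\phi\|:=\sup d^\alpha|\phi|$ is finite. Integrate the kernel comparison of Lemma~\ref{lem:lipschitz} against the common trace. Since $|V_1-V_0|\le(q-1)\max\{V_0,V_1\}|\phi|$, we get
\begin{equation}\label{eq:contract}
 \|\phi\|\le C(q-1)\sup_\Om\Big(d^2\max\{V_0,V_1\}\,d^\alpha|\phi|\Big).
\end{equation}

We claim that for every $\eps_1>0$ there are $\rho,\eta>0$ such that
\begin{equation}\label{eq:layer}
 d^2u^{q-1}\le\eps_1\quad\text{on }\{d<\rho\}
\end{equation}
for all $u\in\cS_F$ with exponent $q\in(p-\eta,p+\eta)$. Otherwise there are counterexamples $u_j$ at points $x_j$, with $q_j\to p$ and $d(x_j)\to0$. Lemma~\ref{lem:bound} gives $\dist(x_j,F)\le Cd(x_j)$. Rescale by $d(x_j)$ about a nearest point of $F$. By~\eqref{eq:universal} a subsequence converges to a positive solution in a tangent domain along $F$, contrary to the hypothesis.

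For (1), use the class $\cV(c_H/2,c_H/2)$, which contains every $V$ with $0\le V\le\frac12c_Hd^{-2}$. Choose $\eps_1\le c_H/2$ so that $Cp\,\eps_1<1$, with $C$ from~\eqref{eq:contract}, and take $\eta\le1$. If $u(x_*)\le t_1$ and $t_1$ is small, \eqref{eq:universal} extends~\eqref{eq:layer} to all of $\Om$. Such a solution has a coercive form and is not in $\cD$. Since $\cD\subset\cS_F$, this shows $t_1<t_0$. Theorems~\ref{thm:exist} and~\ref{thm:trace} give surjectivity, and~\eqref{eq:contract} gives injectivity. The source of the map is compact by Theorem~\ref{thm:trace}, so the map is a homeomorphism.

For (2), use a class containing the potentials of $\cA$, and choose $\eps_1$ with $Cp\,\eps_1<1$. Then~\eqref{eq:contract} and~\eqref{eq:layer} give $\|\phi\|\le C\sup_{\{d\ge\rho\}}|\phi|$. The equation $\Delta\phi+\nabla\log(u_0u_1)\cdot\nabla\phi=V_0-V_1$ gives $|\nabla\phi|\le C_\rho\|\phi\|$ on $\{d\ge\rho/2\}$. If $\phi$ vanishes on a sufficiently fine finite net $Z$ of $\{d\ge\rho\}$, these two estimates force $\phi=0$.
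\end{proof}

\section{Singular solutions}\label{sec:singular}
\subsection{The classical trace}
\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Let $V=u^{p-1}$. The function $K_V(\cdot,y)$ is superharmonic. By Lemma~\ref{lem:exhaust} its Riesz decomposition has the form
\[
 K_V(\cdot,y)=c(y)K(\cdot,y)+\G[VK_V(\cdot,y)],\qquad0\le c(y)\le1 .
\]
Evaluation at $x_*$ shows that $c$ is Borel. By Tonelli's theorem, the greatest harmonic minorant of $\K_V[\lambda]$ is $\K[c\lambda]$ for every $\lambda\in\cM$. In particular $\mu_u=c\,\nu_u$.

Let $E=\{y:\G[VK(\cdot,y)](x_*)=\infty\}$. If $\sigma$ is admissible, H\"older's inequality gives
\[
 \int\G[VK(\cdot,y)](x_*)\dd\sigma(y)\le\G[u^p](x_*)^{1-1/p}\;\G[\K[\sigma]^p](x_*)^{1/p}<\infty .
\]
Thus $E$ is polar. The measure $\mu_u$ is admissible, since $\K[\mu_u]\le u$, so it vanishes on polar sets. It remains to prove $c>0$ off $E$.

Coercivity gives $\int V\xi^2\le\frac A{A+\eps}\int|\nabla\xi|^2$. Under such a bound with constant less than one, Frazier and Verbitsky~\cite{FV} prove for $Tf=\G[Vf]$ that
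\[
 h_y:=\sum_{j\ge0}T^jK(\cdot,y)\le K(\cdot,y)\exp\left(C\,\frac{TK(\cdot,y)}{K(\cdot,y)}\right).
\]
Their result includes bounded planar Lipschitz domains. For $y\notin E$, the function $h_y=K(\cdot,y)+\G[Vh_y]$ is finite at $x_*$. It is therefore a positive solution of $L_Vh_y=0$ with greatest harmonic minorant $K(\cdot,y)$. Writing $h_y=\K_V[\lambda]$, we obtain $c\lambda=\delta_y$. Hence $c(y)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singular}]
If $u=\G[u^p]$ is bounded near a boundary point, it vanishes continuously near that point. Indeed the nearby part of the source is bounded, and the remote part is controlled by~\eqref{eq:kernels} with $V=0$. By Theorem~\ref{thm:trace}, the singular set of a very weak solution $u\notin\cD$ is therefore $\supp\nu_u$. By Theorem~\ref{thm:classical}, $\nu_u$ is carried by a polar set, and every point of such a set is polar. This proves necessity.

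Conversely, choose a countable dense set of polar points in $F$. Give them positive weights with sum less than $t_0$. The resulting measure is carried by a polar set and has support $F$. Apply Theorems~\ref{thm:exist} and~\ref{thm:classical}.
\end{proof}

\subsection{Isolated singularities}
\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $V=u^{p-1}$. Theorem~\ref{thm:trace} gives $u=u(x_*)K_V(\cdot,y)$, and Lemma~\ref{lem:bound} gives $V(z)\le C|z-y|^{-2}$. Write $g_0$ for the function $g$ of the zero potential, and put
\[
 J(r)=1+\int_{\Om\setminus B(y,r)}Vg_VK(\cdot,y).
\]
This is finite for $r>0$, by~\eqref{eq:kernels} and $g_V/d,\ g_0/d\in L^2$.

Fix $r>0$. Let $V'=V\one_{\Om\setminus B(y,2r)}$ and $W_s=V'+s(V-V')$. The resolvent identity gives
\[
 0\le\log\frac{g_V(x)}{g_{V'}(x)}=\int_0^1\!\!\int_{\Om\cap B(y,2r)}V(z)\,\frac{G_{W_s}(x,z)\,g_{W_s}(z)}{g_{W_s}(x)}\dd z\dd s .
\]
Suppose $R=|x-y|\ge r$. The ball $B_x$ contributes a bounded amount. By~\eqref{eq:kernels} and~\eqref{eq:shell}, a shell $\rho\le|z-x|<2\rho$ with $\rho\ge d(x)/2$ contributes at most $C\sup d^2V$, the supremum being taken over the shell. Only $\rho\le3R$ occurs. On these shells $d^2V\le C(\rho/R)^2$: use $V\le C|z-y|^{-2}$ if $\rho\le R/4$, and~\eqref{eq:universal} otherwise. Summation shows that $g_V\asymp g_{V'}$ outside $B(y,r)$.

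Now let $|x-y|=r$. We have $g_{V'}=g_0+\G[V'g_{V'}]$. By~\eqref{eq:kernels}, $G(x,z)/g_0(x)\asymp K(z,y)$ for $|z-y|\ge2r$. Hence $g_V(x)/g_0(x)\asymp J(2r)$. Harnack's inequality along the axis of an interior cone at $y$ shows that $J(2r)\asymp J(r)$ for small $r$. For the other $r$ we have $J\asymp1$. Thus
\[
 g_V(x)\asymp J(|x-y|)\,g_0(x),\qquad u(x)\asymp\frac{K(x,y)}{J(|x-y|)},
\]
where the second relation follows from the first and~\eqref{eq:kernels}.

Put $I(r)=1+\int_{\Om\setminus B(y,r)}g_0K(\cdot,y)^p$, so that $I\asymp I_y$. Substituting the last two relations in the definition of $J$ gives $-J^{p-2}J'\asymp-I'$ for almost every $r$. Both functions are locally absolutely continuous and equal one for large $r$. Integration gives $J^{p-1}\asymp I$, which proves~\eqref{eq:point}.
\end{proof}

\end{document}
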